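\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\seq}{\operatorname{Seq}}
\newcommand{\leqf}{\leq^{\operatorname{fin}}}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\rca}{\mathbf{RCA}}
\newcommand{\aca}{\mathbf{ACA}}
\newcommand{\cac}{\mathbf{CAC}}
\newcommand{\pica}{\mathbf{\Pi^1_1\text{-}CA}}
\newcommand{\K}{\mathbf K}
\newcommand{\lt}{\vartriangleleft}
\newcommand{\lte}{\trianglelefteq}
\newcommand{\res}{\!\restriction\!}

\title[Leftmost paths and Kruskal fixed points]{The uniform Kruskal theorem\\ finds leftmost paths}
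\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund, Rathjen and Weiermann have extended Kruskal's theorem from trees to the fixed points of normal dilators on partial orders, and they have proved this extension equivalent to $\Pi^1_1$-comprehension. Their reversal passes through Bachmann-Howard fixed points and thus depends on an ordinal analysis of Kripke-Platek set theory. We give a short combinatorial proof, which assigns one explicit dilator to each tree. If the tree has no leftmost path, the dilator preserves well partial orders. If the tree has a path, no fixed point of the dilator is a well partial order. Our proof uses only textbook facts and works over $\mathbf{RCA}_0$. Hence it also covers Uftring's result that the chain-antichain principle can be dropped from the base theory.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $x_0,x_1,\dots$ in a partial order is bad if $x_i\leq x_j$ fails for all $i<j$. A partial order without infinite bad sequences is a well partial order (wpo). Two classical results provide examples. Higman's lemma~\cite{higman} concerns the set $\seq(Z)$ of finite sequences in a partial order~$Z$, where $w\leq_H w'$ holds if $w$ lies entrywise below a subsequence of~$w'$. It states that $\seq(Z)$ is a wpo when $Z$ is one. Kruskal's theorem~\cite{kruskal} is the analogous statement for finite trees. Nash-Williams~\cite{nash-williams} has derived both results by choosing a bad sequence that is minimal in a suitable sense.

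In reverse mathematics (see~\cite{simpson} for background), the existence of minimal bad sequences has the strength of $\Pi^1_1$-comprehension, as shown by Marcone~\cite{marcone}. Kruskal's theorem is much weaker. Freund, Rathjen and Weiermann~\cite{FRW} have found a generalization for which the gap disappears. They consider certain transformations $W$ of partial orders, the normal PO-dilators, each of which generates an ordered term system~$\T W$. Sequences and trees arise as special cases. When $W$ preserves wpos, it is called a WPO-dilator (precise definitions are given in Section~\ref{sect:dilators}). The generalization reads as follows:
\begin{equation*}
\parbox{0.93\textwidth}{\textbf{Uniform Kruskal Theorem.} For every normal WPO-dilator $W$, the term system $\T W$ is a wpo.}
\end{equation*}
By the main theorem of~\cite{FRW}, this is equivalent to $\Pi^1_1$-comprehension over $\rca_0$ and the chain-antichain principle~$\cac$. Freund and Uftring~\cite{freund-uftring} have weakened the latter assumption, and Uftring~\cite{uftring} has removed it. We give a new proof of the result in this strongest form (see Theorem~\ref{thm:main} for the full statement):
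\begin{equation*}
\parbox{0.93\textwidth}{\textbf{Main Result.} The theory $\rca_0$ proves that $\Pi^1_1$-comprehension and the uniform Kruskal theorem are equivalent.}
\end{equation*}

The hard direction is the one that leads to $\Pi^1_1$-comprehension. In~\cite{FRW} it is reduced to a theorem of Freund~\cite{freund-wop,freund-categorical,freund-computable}, according to which $\Pi^1_1$-comprehension holds if every dilator $D$ on well orders has a well founded Bachmann-Howard fixed point~$\vartheta(D)$. Freund's proof constructs admissible sets by means of a relativized ordinal analysis. The reduction is a second substantial argument. It extends $D$ to partial orders, uses Girard's monotonicity theorem for dilators, and analyses direct limits of Higman embeddings with Ramsey's theorem for triples. Uftring's work supplies arithmetical comprehension and then invokes the theorem from~\cite{FRW}. We are not aware of an earlier proof that avoids Bachmann-Howard fixed points.

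None of this machinery occurs below. We show directly that any tree $T$ with a path has a leftmost path, which is known to yield $\Pi^1_1$-comprehension. Order $T$ by the relation `equal to or to the left of'. Then the nodes on a path form an infinite antichain. So a path is leftmost if the nodes to its left admit an order reflecting map into some wpo~$X$. We let $W_T(X)$ consist of the finite attempts to construct a path together with such a map. The attempts are compared at their first difference, and normality is simply added as a second condition on the order. Two short arguments complete the proof. First, K\H{o}nig's lemma turns a bad sequence in $W_T(X)$ into a successful attempt. Secondly, a fixed point of $W_T$ receives an order reflecting map from all of~$T$, since we can send each node to the attempt that consists of this node and the values defined earlier. Thus $W_T$ refutes the uniform Kruskal theorem if $T$ has a path but no leftmost one.

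This argument is given in Section~\ref{sect:reversal}, and it is our main contribution. It uses arithmetical comprehension, which we derive in Section~\ref{sect:aca}. There we follow the two-step strategy of Uftring~\cite{uftring}, with a shorter implementation. Sections~\ref{sect:dilators} and~\ref{sect:forward} contain the definitions and the easy direction. The material in these two sections is known, but we include proofs so that no result from~\cite{FRW} has to be assumed.

Several ideas in Section~\ref{sect:reversal} have precedents. Trees of attempts to build a path along with a ranking go back to Shoenfield~\cite{shoenfield}, and their Kleene-Brouwer orders are a standard source of dilators in the sense of Girard~\cite{girard-dilators}. Freund~\cite{freund-wop} also obtains a dilator from a search that is assumed to fail. Towsner~\cite{towsner} has used trees whose nodes combine a guess at a leftmost path with evidence for the guess. Finally, our recursion into a fixed point resembles the one that maps $\vartheta(D)$ into $\T W$ in~\cite[Section~4]{FRW}.

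We take the following facts from Simpson's book~\cite{simpson}. By a tree we mean a subset of $\seq(\N)$ that is closed under initial segments, and paths are always infinite.
\begin{enumerate}[label=(F\arabic*)]
\item Over $\rca_0$, arithmetical comprehension holds if every injection $g:\N\to\N$ has a range \cite[Lemma~III.1.3]{simpson}.
\item The theory $\aca_0$ proves Ramsey's theorem for pairs, as well as K\H{o}nig's lemma that every infinite finitely branching tree has a path \cite[Section~III.7]{simpson}.
\item Over $\rca_0$, $\Pi^1_1$-comprehension holds if $\{n\,|\,T_n\text{ has a path}\}$ exists for every sequence of trees $T_n$ \cite[Lemma~VI.1.1]{simpson}.
\end{enumerate}

\section{Dilators and their Kruskal fixed points}\label{sect:dilators}

In this section we recall the notions from~\cite{FRW} that occur in the main result, and we check that they are well behaved.

All orders have underlying sets contained in~$\N$. A map $f$ between partial orders is a quasi embedding if $f(x)\leq f(y)$ implies $x\leq y$, and an embedding if the converse holds as well. Quasi embeddings are injective, and an order that has a quasi embedding into a wpo is itself a wpo. Products are ordered componentwise. In a sum $X+Y$, elements of different summands are incomparable. For finite subsets $a,b$ of a partial order, $a\leqf b$ means that each element of $a$ lies below or is equal to some element of~$b$. We write $f[a]$ for the image of $a$ under~$f$.

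\begin{definition}[$\rca_0$]\label{def:dilator}
A PO-dilator $W$ provides a partial order $W(a)$ for each finite partial order~$a$, a quasi embedding $W(f):W(a)\to W(b)$ for each quasi embedding $f:a\to b$, and a support $\supp(\sigma)\subseteq a$ for each $\sigma\in W(a)$, such that
\begin{enumerate}[label=(\roman*)]
\item $W$ respects identities and composition and maps embeddings to embeddings,
\item we have $\supp(W(f)(\sigma))=f[\supp(\sigma)]$,
\item if $f:a\to b$ is an embedding, then each $\tau\in W(b)$ with $\supp(\tau)\subseteq\rng(f)$ lies in the range of $W(f)$.
\end{enumerate}
It is normal if $\sigma\leq_{W(a)}\tau$ always implies $\supp(\sigma)\leqf\supp(\tau)$.
\end{definition}

The coded dilators of~\cite{FRW} are only defined on one representative $|a|$ of each isomorphism class. This is a notational difference: one passes between the two conventions by restriction and by setting $W(a):=W(|a|)$, where maps and supports are transported along fixed isomorphisms $|a|\cong a$.

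When $a$ is a suborder of a finite order~$c$, we write $\sigma^c\in W(c)$ for the image of $\sigma\in W(a)$ under the map induced by the inclusion.

\begin{definition}[$\rca_0$]
For a PO-dilator $W$ and any partial order~$X$, let $\overline W(X)$ be the set of pairs $(a,\sigma)$ such that $a\subseteq X$ is a finite suborder and $\sigma\in W(a)$ has support~$a$. We put $\supp((a,\sigma))=a$ and
\begin{equation*}
(a,\sigma)\leq(b,\tau)\quad\Leftrightarrow\quad\sigma^{a\cup b}\leq_{W(a\cup b)}\tau^{a\cup b}.
\end{equation*}
If $\overline W(X)$ is a wpo for each wpo~$X$, we call $W$ a WPO-dilator.
\end{definition}

For a suborder $Y\subseteq X$, it is immediate that $\overline W(Y)$ consists of the elements of $\overline W(X)$ with support in~$Y$, and that the two order relations agree on these elements.

\begin{lemma}[$\rca_0$]\label{lem:extension}
Each $\overline W(X)$ is a partial order. If $W$ is normal, then $(a,\sigma)\leq(b,\tau)$ implies $a\leqf b$.
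\end{lemma}
\begin{proof}
As $W$ preserves embeddings, $(a,\sigma)\leq(b,\tau)$ is equivalent to $\sigma^c\leq\tau^c$ for any finite $c$ with $a\cup b\subseteq c\subseteq X$. So reflexivity and transitivity are inherited from the orders~$W(c)$. The claim about normal $W$ holds because of $\supp(\sigma^c)=a$ and $\supp(\tau^c)=b$. The same equations show that $\sigma^c=\tau^c$ forces $a=b$. We then get $\sigma=\tau$ by injectivity, which proves antisymmetry.
\end{proof}

The dilators that we construct will be given by formulas that define $W(X)$ for all~$X$ at once. In each case, $W(a)$ for $a\subseteq X$ is literally the suborder of those elements of $W(X)$ that have support in~$a$, and inclusions induce inclusions. Then $(a,\sigma)\mapsto\sigma$ is an isomorphism $\overline W(X)\cong W(X)$ that preserves supports, and we identify the two orders.

\begin{definition}[$\rca_0$]\label{def:fixed-point}
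A Kruskal fixed point of a normal PO-dilator $W$ is a partial order $X$ with a bijection $\kappa:\overline W(X)\to X$ such that all $\sigma,\tau\in\overline W(X)$ satisfy
\begin{equation*}
\kappa(\sigma)\leq\kappa(\tau)\quad\Leftrightarrow\quad\sigma\leq\tau\text{ or }\kappa(\sigma)\leq x\text{ for some }x\in\supp(\tau).
\end{equation*}
\end{definition}

The canonical example is the following term system.

\begin{definition}[$\rca_0$]\label{def:TW}
For a normal PO-dilator $W$, a set $\T W$ and a relation $\leq$ on it are generated simultaneously. We have a term $\circ(a,\sigma)\in\T W$ whenever $a\subseteq\T W$ is finite and partially ordered by $\leq$ and $\sigma\in W(a)$ has support~$a$. The inequality $\circ(a,\sigma)\leq\circ(b,\tau)$ holds precisely if
\begin{enumerate}[label=(\roman*)]
\item $\circ(a,\sigma)\leq t$ holds for some $t\in b$, or
\item $a\cup b$ is partially ordered by $\leq$ and $(a,\sigma)\leq(b,\tau)$ holds in $\overline W(a\cup b)$.
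\end{enumerate}
\end{definition}

We code terms so that the elements of $a$ are smaller numbers than $\circ(a,\sigma)$. The definition is then a primitive recursion relative to~$W$. At stage $n$ one first decides $n\in\T W$. One then decides $s\leq t$ for the pairs whose larger code is~$n$, in increasing order of the code of~$t$.

\begin{proposition}[$\rca_0$]\label{prop:TW}
For a normal PO-dilator $W$, the set $\T W$ is partially ordered and forms a Kruskal fixed point with $\kappa((a,\sigma))=\circ(a,\sigma)$.
\end{proposition}
\begin{proof}
Define the height $h(\circ(a,\sigma))$ as the least number above all $h(s)$ with $s\in a$. By induction on $h(t)$ we see that $s\leq t$ implies $h(s)\leq h(t)$, with strict inequality when clause~(i) applies. For clause~(ii) this uses $a\leqf b$, as given by Lemma~\ref{lem:extension}.

We show by $\Pi^0_1$-induction that the set $X_n$ of terms with height below $n$ is partially ordered. On $X_{n+1}$, clause~(ii) amounts to a comparison in $\overline W(X_n)$, which is a partial order by the induction hypothesis. This yields reflexivity. It also yields antisymmetry, because clause~(i) cannot apply to terms of equal height. Now consider $r\leq s\leq t=\circ(b,\tau)$ in $X_{n+1}$. If both inequalities hold by~(ii), so does $r\leq t$. Otherwise we find $s'$ and $t'\in b$ with $r\leq s'\leq t'$. Indeed, we can take $s'=s$ when $s\leq t$ holds by~(i). In the remaining case, $s'$ is provided by clause~(i) for $r\leq s$, and $t'$ is provided by normality. As $h(r)\leq h(s')\leq h(t')<n$, we get $r\leq t'$ and hence $r\leq t$.

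The conditions on partial orderedness in Definition~\ref{def:TW} are thus vacuous. Without them, that definition says that $\kappa$ is as required by Definition~\ref{def:fixed-point}.
\end{proof}

\section{From leftmost paths to the uniform Kruskal theorem}\label{sect:forward}

This section relates leftmost paths to $\Pi^1_1$-comprehension and proves the easy direction of the main result.

Write $|u|$ for the length of a sequence $u$ and $u\res k$ for its initial segment of length~$k$. For finite or infinite sequences in a partial order~$A$, we declare that $u$ lies to the left of $v$ when we have
\begin{equation*}
u\lt v\quad:\Leftrightarrow\quad u\res k=v\res k\text{ and }u(k)<_A v(k)\text{ for some }k<\min\{|u|,|v|\}.
\end{equation*}
This relation is irreflexive and transitive, so its reflexive closure $\lte$ is a partial order on $\seq(A)$. Note that a sequence is incomparable with its proper initial segments. A path $p$ of a tree is leftmost if the tree has no path $q\lt p$, where $A=\N$ carries the usual order. The following equivalence is due to Marcone~\cite{marcone}.

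\begin{lemma}[$\aca_0$]\label{lem:leftmost}
The principle of $\Pi^1_1$-comprehension holds precisely if every tree with a path has a leftmost path.
\end{lemma}
\begin{proof}
With $\Pi^1_1$-comprehension we can form the set of nodes that lie on some path. We get a leftmost path by always moving to the least immediate successor in this set.

For the converse we use (F3). Given trees $T_n$, fix a pairing function that increases in the second argument. Let $T$ be a tree whose paths are the $p:\N\to\N$ with the following $\Pi^0_1$-property: whenever we have $p(\langle n,0\rangle)=0$, the function $i\mapsto p(\langle n,i+1\rangle)$ is a path of~$T_n$. The constant function with value $1$ is a path of~$T$, so there is a leftmost path~$p$. If $T_n$ has a path, then we must have $p(\langle n,0\rangle)=0$. Otherwise we could move to the left by replacing the values $p(\langle n,\cdot\rangle)$ with a zero followed by that path. Hence the required set is $\{n\,|\,p(\langle n,0\rangle)=0\}$.
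\end{proof}

The next proof is the argument of Nash-Williams, which has been adapted to the uniform setting by Hasegawa~\cite{hasegawa} and in~\cite{FRW}.

\begin{theorem}[$\pica_0$]\label{thm:forward}
For every normal WPO-dilator $W$, the order $\T W$ is a wpo.
\end{theorem}
\begin{proof}
Otherwise, the tree of finite bad sequences in $\T W$ has a leftmost path $t_0,t_1,\dots$, where `left' refers to the numerical order on codes. Write $t_n=\circ(a_n,\sigma_n)$ and $X=\bigcup_n a_n\subseteq\T W$.

Suppose that $s_0,s_1,\dots$ is bad in~$X$. Take the least $n$ such that $a_n$ contains some~$s_i$, and fix such an~$i$. Each $s_j$ lies in some $a_k$ with $k\geq n$. So $t_m\leq s_j$ with $m<n$ would yield $t_m\leq t_k$, which is impossible. Hence $t_0,\dots,t_{n-1},s_i,s_{i+1},\dots$ is bad. It lies to the left of our leftmost path, as $s_i$ has a smaller code than~$t_n$.

This contradiction shows that $X$ is a wpo, and so is $\overline W(X)$. We obtain $m<n$ with $(a_m,\sigma_m)\leq(a_n,\sigma_n)$. This implies $t_m\leq t_n$, against badness.
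\end{proof}

\section{From Kruskal fixed points to arithmetical comprehension}\label{sect:aca}

For the reversal, we assume the following consequence of the uniform Kruskal theorem:
\begin{equation}\tag{$\K$}
\text{Every normal WPO-dilator has a Kruskal fixed point that is a wpo.}
\end{equation}
In this section we deduce arithmetical comprehension and Higman's lemma. Some care is needed, because $\rca_0$ does not prove that wpos are closed under products. Let us call a partial order $Z$ robust if $Z\times X$ is a wpo for each wpo~$X$. Clearly robust orders are wpos, and the product of two robust orders is robust. The next proof combines the dilator $1+Z\times X$ from~\cite{FRW} with the dilator $\alpha+X$ from~\cite{uftring}.

\begin{lemma}[$\rca_0+\K$]\label{lem:robust}
If $Z$ is robust, then so is $(\seq(Z),\leq_H)$. In particular, $\N$ is robust.
\end{lemma}
\begin{proof}
Given a wpo $Y$, put $W(X)=Y+(Z\times X)$ with $\supp(y)=\emptyset$ and $\supp((z,x))=\{x\}$. Let $W(f)$ fix each $y\in Y$ and send $(z,x)$ to $(z,f(x))$. This is plainly a normal PO-dilator. It preserves wpos, since $Z$ is robust and any infinite sequence in a sum visits one summand infinitely often. So it has a Kruskal fixed point $(X,\kappa)$ that is a wpo. Writing $zv$ for the sequence with head $z$ and tail~$v$, we define $e:\seq(Z)\times Y\to X$ by
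\begin{equation*}
e(\langle\rangle,y)=\kappa(y)\quad\text{and}\quad e(zv,y)=\kappa((z,e(v,y))).
\end{equation*}
We show that $e(w,y)\leq e(w',y')$ implies $w\leq_H w'$ and $y\leq y'$, by $\Pi^0_1$-induction on~$|w'|$. Definition~\ref{def:fixed-point} leaves three possibilities:
\begin{itemize}
\item $w=w'=\langle\rangle$ and $y\leq y'$;
\item $w=zv$ and $w'=z'v'$ with $z\leq z'$ and $e(v,y)\leq e(v',y')$;
\item $w'=z'v'$ and $e(w,y)\leq e(v',y')$.
\end{itemize}
In each case the claim is immediate or follows from the induction hypothesis. Thus $e$ is a quasi embedding, and $\seq(Z)\times Y$ is a wpo. For the last assertion, note that the order $1$ with a single element is robust and that we have $\seq(1)\cong\N$.
\end{proof}

The following is a variation on the reversals of Girard~\cite{girard-book} and Hirst~\cite{hirst} for ordinal exponentiation (see also~\cite{FHMSV} for finite subsets). It was Uftring~\cite{uftring} who saw that such a reversal can be carried out with an order that behaves well in products.

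\begin{proposition}[$\rca_0+\K$]\label{prop:aca}
Arithmetical comprehension holds.
\end{proposition}
\begin{proof}
In view of (F1), suppose that the injection $g:\N\to\N$ has no range. Write $g[t]=\{g(i)\,|\,i<t\}$. We think of a pair $(n,t)$ as the guess that $g[t]$ contains all values of $g$ below~$n$. Accordingly, we say that $(n,t)$ is refuted at $u$ if there is an $i$ with $t\leq i<u$ and $g(i)<n$. On the set $Z=\{(n,t)\,|\,n\leq g(t)\}$ we put
\begin{equation*}
(n,t)\leq(m,u)\quad\Leftrightarrow\quad(n=m\text{ and }t\leq u)\text{ or }(n,t)\text{ is refuted at }u.
\end{equation*}
This is a partial order, since a refutation requires $t<u$ and persists when we decrease $t$ or increase~$u$.

To see that $Z$ is robust, consider a wpo $X$ and a sequence of elements $(n_i,t_i,x_i)$ of $Z\times X$. First assume that the $n_i$ have a bound~$b$. As $\N^3$ is robust, the sequence of tuples $(n_i,b-n_i,t_i,x_i)$ is not bad in $\N^3\times X$. This gives $i<j$ with $n_i=n_j$, $t_i\leq t_j$ and $x_i\leq x_j$, as needed.

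Now assume that the $n_i$ are unbounded. Due to $n_i\leq g(t_i)$, we can pass to a subsequence in which both $n_i$ and $t_i$ increase strictly. If $(n_i,t_i)$ is never refuted, then a number below $n_i$ is a value of $g$ precisely if it lies in $g[t_i]$. If this were so for all large~$i$, the range of $g$ would exist by $\Delta^0_1$-comprehension. Hence infinitely many pairs $(n_i,t_i)$ are refuted, each of them at $t_j$ for all large~$j$. By searching for refutations, we get a further subsequence in which $(n_i,t_i)$ is refuted at $t_j$ for all $i<j$. This subsequence increases in~$Z$. It remains to choose $i<j$ with $x_i\leq x_j$.

By Lemma~\ref{lem:robust} it follows that $\seq(Z)$ is a wpo. Let $w_t\in\seq(Z)$ list the pairs $(n,t)$ with $n\leq g(t)$ and $n\notin g[t]$. Given $t<u$, put $n=\min\{g(i)\,|\,t\leq i<u\}$. Then $(n,t)$ occurs in~$w_t$, as $g$ is injective, and it is not refuted at~$u$. So $(n,t)\leq(m,u)$ requires $m=n$. But $(n,u)$ does not occur in~$w_u$, because of $n\in g[u]$. Thus $w_0,w_1,\dots$ is bad, which is a contradiction.
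\end{proof}

In $\aca_0$, Ramsey's theorem shows that each infinite sequence in a wpo has a weakly increasing infinite subsequence. Hence every wpo is robust, and Lemma~\ref{lem:robust} yields the following.

\begin{corollary}[$\rca_0+\K$]\label{cor:higman}
If $Z$ is a wpo, then so is $(\seq(Z),\leq_H)$.
\end{corollary}

\section{From Kruskal fixed points to $\Pi^1_1$-comprehension}\label{sect:reversal}

In this section we define the dilator $W_T$ that was described in the introduction, establish its two properties, and deduce the main result. We begin with a version of the familiar fact that a descending sequence in a Kleene-Brouwer order determines a path.

\begin{lemma}[$\aca_0$]\label{lem:koenig}
Let $A$ be a wpo and let $u_0,u_1,\dots$ be bad in $(\seq(A),\lte)$. Then there is a $p:\N\to A$ such that each $p\res n$ is an initial segment of some~$u_i$.
\end{lemma}
\begin{proof}
The tree of all initial segments of the $u_i$ is infinite, as the $u_i$ are distinct. By K\H{o}nig's lemma it suffices to show that it is finitely branching. Suppose that a node of length $k$ has infinitely many immediate successors. Each $u_i$ passes through at most one of them. So there is an infinite subsequence of the $u_i$ whose members extend the given node and have distinct entries at position~$k$. Since $A$ is a wpo, it contains $u_i$ and $u_j$ with $i<j$ and $u_i(k)<_A u_j(k)$. We get $u_i\lt u_j$, against badness.
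\end{proof}

Fix a tree $T$, which we order by~$\lte$. Also fix an enumeration $r_0,r_1,\dots$ of $\seq(\N)$ without repetitions such that we have $|r_k|\leq k$ (list each sequence after its proper initial segments). For a finite or infinite sequence $s$ of numbers, put
\begin{equation*}
L(s)=\{k<|s|\,|\,r_k\in T\text{ and }r_k\lt s\}.
\end{equation*}
The condition $|r_k|\leq k$ ensures:
\begin{equation}\tag{$\dagger$}\label{eq:local}
\text{For $k<|s|$, the truth of $k\in L(s)$ depends only on $s\res k$.}
\end{equation}
In the following, the entry at position $k$ records one step along a path, together with a label for the node $r_k$ in case the latter lies to the left.

\begin{definition}[$\rca_0$]\label{def:WT}
For a partial order $X$, let $A(X)$ be the order $\N\times(X+\{\star\})$. The set $W_T(X)\subseteq\seq(A(X))$ consists of the sequences
\begin{equation*}
\sigma=\langle(s(0),x_0),\dots,(s(n-1),x_{n-1})\rangle
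\end{equation*}
with the following properties:
\begin{enumerate}[label=(\alph*)]
\item the sequence $s=\langle s(0),\dots,s(n-1)\rangle$ lies in~$T$,
\item we have $x_k\in X$ for $k\in L(s)$ and $x_k=\star$ for all other $k<n$,
\item for $k,l\in L(s)$, the inequality $x_k\leq_X x_l$ implies $r_k\lte r_l$.
\end{enumerate}
We put $\supp(\sigma)=\{x_k\,|\,k\in L(s)\}$ and
\begin{equation*}
\sigma\leq\tau\quad\Leftrightarrow\quad\sigma\lte\tau\text{ and }\supp(\sigma)\leqf\supp(\tau).
\end{equation*}
For a quasi embedding $f:X\to Y$, the map $W_T(f)$ replaces each label $x_k\in X$ with~$f(x_k)$.
\end{definition}

\begin{lemma}[$\rca_0$]\label{lem:WT}
The previous definition yields a normal PO-dilator $W_T$.
\end{lemma}
\begin{proof}
We have a partial order on $W_T(X)$, because $\lte$ is a partial order and $\leqf$ is reflexive and transitive. Normality is part of the definition. A quasi embedding $f$ preserves condition~(c), so that $W_T(f)$ has values in $W_T(Y)$. As $f$ is injective, $W_T(f)$ does not move the first position at which two sequences differ. Hence $W_T(f)$ reflects both $\lte$ and the comparison of supports, and it preserves both when $f$ is an embedding. Functoriality and clause~(ii) of Definition~\ref{def:dilator} are clear. For clause~(iii), replace each label with its preimage under the embedding~$f$. Condition~(c) remains valid since $f$ preserves the order.
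\end{proof}

The first property of $W_T$ is that bad sequences produce leftmost paths. We list Higman's lemma as an assumption, to be discharged by Corollary~\ref{cor:higman}.

\begin{proposition}[$\aca_0$]\label{prop:wpo-dilator}
Assume Higman's lemma. If $T$ has no leftmost path, then $W_T$ is a WPO-dilator.
\end{proposition}
\begin{proof}
Suppose that $X$ is a wpo while $\sigma_0,\sigma_1,\dots$ is bad in $W_T(X)$. List each support as an element of $\seq(X)$. By Higman's lemma and Ramsey's theorem, we may pass to a subsequence with $\supp(\sigma_i)\leqf\supp(\sigma_j)$ for all $i<j$. This subsequence must be bad with respect to~$\lte$. Since $A(X)$ is a wpo, Lemma~\ref{lem:koenig} provides an infinite sequence
\begin{equation*}
(p(0),x_0),(p(1),x_1),\dots
\end{equation*}
such that each finite initial segment extends to an element of $W_T(X)$. By~(a), the function $p$ is a path of~$T$. Due to~\eqref{eq:local}, conditions (b) and~(c) hold with $p$ in the place of~$s$. They say that $r_k\mapsto x_k$ is a quasi embedding of $\{r\in T\,|\,r\lt p\}$ into~$X$. So this part of $T$ is a wpo. If there were a path $q\lt p$, its sufficiently long initial segments would form an infinite antichain in that part. Thus $p$ is leftmost, against the assumption.
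\end{proof}

The second property holds for every tree.

\begin{proposition}[$\aca_0$]\label{prop:embedding}
For any Kruskal fixed point $(X,\kappa)$ of $W_T$, there is a quasi embedding $e:(T,\lte)\to X$.
\end{proposition}
\begin{proof}
For $s\in T$ we want to set $e(s)=\kappa(\sigma_s)$, where $\sigma_s$ has length $|s|$ and entries
\begin{equation*}
\sigma_s(k)=\begin{cases}
(s(k),e(r_k)) & \text{if $k\in L(s)$},\\
(s(k),\star) & \text{otherwise}.
\end{cases}
\end{equation*}
Assume inductively that this defines a quasi embedding on $T\cap\{r_0,\dots,r_{m-1}\}$. If $s=r_m$ lies in~$T$, then $k\in L(s)$ entails $k<|s|\leq m$. So $\sigma_s$ is defined, and it satisfies~(c) by the induction hypothesis. Hence we have $\sigma_s\in W_T(X)$ and can form~$e(s)$.

To complete the step, we show that $e(s)\leq e(t)$ implies $s\lte t$ for all $s$ and $t$ in $T\cap\{r_0,\dots,r_m\}$, by side induction on~$|t|$. According to Definition~\ref{def:fixed-point}, there are two cases. In the first, we have $e(s)\leq e(r_k)$ for some $k\in L(t)$. Due to $|r_k|\leq k<|t|$, the side induction hypothesis gives $s\lte r_k\lt t$.

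In the second case, we have $\sigma_s\leq\sigma_t$ and in particular $\sigma_s\lte\sigma_t$. If equality holds, we get $s=t$. Otherwise there is a $k$ with $\sigma_s\res k=\sigma_t\res k$ and $\sigma_s(k)<\sigma_t(k)$. We then have $s\res k=t\res k$. By~\eqref{eq:local}, the second components of $\sigma_s(k)$ and $\sigma_t(k)$ are both equal to $e(r_k)$ or both equal to~$\star$. So we must have $s(k)<t(k)$, which yields $s\lt t$.
\end{proof}

We can now prove \cite[Theorem~5.12]{FRW}, over the weaker base theory of~\cite{uftring}.

\begin{theorem}\label{thm:main}
Over $\rca_0$, and hence also over $\rca_0+\cac$, the following statements are equivalent:
\begin{enumerate}
\item $\Pi^1_1$-comprehension holds,
\item for every normal WPO-dilator $W$, the order $\T W$ is a wpo,
\item every normal WPO-dilator has a Kruskal fixed point that is a wpo.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:forward} leads from (1) to~(2), and Proposition~\ref{prop:TW} leads from (2) to~(3). Now assume~(3), which is the principle~$\K$. Arithmetical comprehension and Higman's lemma are available by Proposition~\ref{prop:aca} and Corollary~\ref{cor:higman}. Let $T$ be a tree without a leftmost path. By Lemma~\ref{lem:WT} and Proposition~\ref{prop:wpo-dilator}, $W_T$ is a normal WPO-dilator. So it has a Kruskal fixed point that is a wpo. By Proposition~\ref{prop:embedding} it follows that $(T,\lte)$ is a wpo. Since the nodes on a path would form an infinite antichain, $T$ has no path at all. Lemma~\ref{lem:leftmost} now yields~(1).
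\end{proof}

By Marcone's result~\cite{marcone}, the three statements are also equivalent to the minimal bad sequence lemma. We close by noting how little the reversal asks of a fixed point. Sections~\ref{sect:aca} and~\ref{sect:reversal} use neither the bijectivity of $\kappa$ nor the implication from right to left in Definition~\ref{def:fixed-point}. So~(3) retains its strength when both requirements are omitted.

\begin{thebibliography}{99}

\bibitem{freund-wop}
Anton Freund, \emph{$\Pi^1_1$-comprehension as a well-ordering principle}, Advances in Mathematics \textbf{355} (2019), article 106767.

\bibitem{freund-categorical}
Anton Freund, \emph{A categorical construction of Bachmann-Howard fixed points}, Bulletin of the London Mathematical Society \textbf{51} (2019), 801--814.

\bibitem{freund-computable}
Anton Freund, \emph{Computable aspects of the Bachmann-Howard principle}, Journal of Mathematical Logic \textbf{20} (2020), article 2050006.

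\bibitem{FRW}
Anton Freund, Michael Rathjen and Andreas Weiermann, \emph{Minimal bad sequences are necessary for a uniform Kruskal theorem}, Advances in Mathematics \textbf{400} (2022), article 108265, arXiv:2001.06380.

\bibitem{freund-uftring}
Anton Freund and Patrick Uftring, \emph{The uniform Kruskal theorem: between finite combinatorics and strong set existence}, 2022, arXiv:2208.00209.

\bibitem{FHMSV}
Emanuele Frittaion, Matt Hendtlass, Alberto Marcone, Paul Shafer and Jeroen Van der Meeren, \emph{Reverse mathematics, well-quasi-orders, and Noetherian spaces}, Archive for Mathematical Logic \textbf{55} (2016), 431--459.

\bibitem{girard-dilators}
Jean-Yves Girard, \emph{$\Pi^1_2$-logic, part 1: Dilators}, Annals of Mathematical Logic \textbf{21} (1981), 75--219.

\bibitem{girard-book}
Jean-Yves Girard, \emph{Proof theory and logical complexity, volume 1}, Bibliopolis, Naples, 1987.

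\bibitem{hasegawa}
Ryu Hasegawa, \emph{An analysis of divisibility orderings and recursive path orderings}, Advances in Computing Science (ASIAN'97), Lecture Notes in Computer Science, vol.~1345, Springer, 1997, pp.~283--296.

\bibitem{higman}
Graham Higman, \emph{Ordering by divisibility in abstract algebras}, Proceedings of the London Mathematical Society (3) \textbf{2} (1952), 326--336.

\bibitem{hirst}
Jeffry Hirst, \emph{Reverse mathematics and ordinal exponentiation}, Annals of Pure and Applied Logic \textbf{66} (1994), 1--18.

\bibitem{kruskal}
Joseph Kruskal, \emph{Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture}, Transactions of the American Mathematical Society \textbf{95} (1960), 210--225.

\bibitem{marcone}
Alberto Marcone, \emph{On the logical strength of Nash-Williams' theorem on transfinite sequences}, Logic: From Foundations to Applications, Oxford University Press, 1996, pp.~327--351.

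\bibitem{nash-williams}
Crispin Nash-Williams, \emph{On well-quasi-ordering finite trees}, Proceedings of the Cambridge Philosophical Society \textbf{59} (1963), 833--835.

\bibitem{shoenfield}
Joseph Shoenfield, \emph{The problem of predicativity}, Essays on the Foundations of Mathematics, Magnes Press, Jerusalem, 1961, pp.~132--139.

\bibitem{simpson}
Stephen Simpson, \emph{Subsystems of second order arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{towsner}
Henry Towsner, \emph{Partial impredicativity in reverse mathematics}, Journal of Symbolic Logic \textbf{78} (2013), 459--488.

\bibitem{uftring}
Patrick Uftring, \emph{The uniform Kruskal theorem over $\mathsf{RCA}_0$}, 2025, arXiv:2502.03978.

\end{thebibliography}

\end{document}
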